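\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\Vt}{Vert}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\pow}{pow}

\begin{document}

\title{Purity for hypertriangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A level-$k$ \emph{hypertriangulation} of $n$ points in the plane is a triangulation of the convex hull of their $k$-fold sums in which the two ends of each edge differ in one summand. For points in convex position, these are the duals of reduced trivalent plabic graphs. We prove that for arbitrary points in general position, a hypertriangulation that is maximal \emph{by refinement} is maximal \emph{by size}, and we compute this size. We also extend Delaunay's local criterion to order-$k$ Delaunay mosaics, for every $k$ and in every dimension. This settles two conjectures of Edelsbrunner, Garber, and Saghafian, who proved them for $k=2$.
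\end{abstract}

\maketitle

\section{Introduction}

Two basic facts about triangulations of a planar point set go back to Euler and Delaunay. All triangulations that use every point have the same number of triangles. Among them, the Delaunay triangulation is the only one in which the two angles opposite each interior edge add up to less than $\pi$~\cite{Del}. This paper proves both statements for \emph{hypertriangulations}. These were introduced by Olarte and Santos~\cite{OS}, following Postnikov~\cite{Pos}, and they include both the plabic tilings of~\cite{OPS} and the duals of higher-order Voronoi diagrams.

Let $A=(a_1,\dots,a_n)$ be $n\geq3$ points in $\R^2$, no three of them collinear, and let $1\leq k\leq n-1$. For $S\subset[n]$, put $a_S:=\sum_{i\in S}a_i$, and let
\[Q_k:=\conv\{a_S: |S|=k\}.\]
Take disjoint sets $X,F\subset[n]$ with $|F|=3$. If $|X|=k-1$, the three points $a_X+a_f$ with $f\in F$ span a \emph{white triangle}. If $|X|=k-2$, the three points $a_{X\cup F}-a_f$ span a \emph{black triangle}. In both cases we denote the triangle by $(X,F)$, label its vertices by the corresponding $k$-element sets, and call $\conv\{a_f:f\in F\}$ its \emph{shape}. A \emph{level-$k$ hypertriangulation} is a triangulation $P$ of $Q_k$ by white and black triangles in which each vertex has a single label. It is \emph{maximal by refinement} if no level-$k$ hypertriangulation with more triangles subdivides it. It is \emph{maximal by size} if no level-$k$ hypertriangulation has more triangles.

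Suppose in addition that no four points are cocircular. We say that $P$ has the \emph{local angle property}~\cite{EGS} if the two angles opposite each interior edge satisfy the following conditions:
\begin{itemize}
\item their sum is less than $\pi$ if both triangles are white;
\item their sum is greater than $\pi$ if both triangles are black;
\item otherwise, the angle in the black triangle is the larger one.
\end{itemize}
The order-$k$ Delaunay triangulation $\Del_k(A)$, recalled in Section~\ref{sect:sections}, has this property. The following results were known.

\begin{theorem}[see \cite{Pos,OPS,Gal,OS,EGS}]\label{thm:known}
\leavevmode
\begin{enumerate}
\item If $A$ is in convex position, then every level-$k$ hypertriangulation has $k(n-k)+1$ vertices.
\item If $k\leq2$, then every hypertriangulation that is maximal by refinement is maximal by size, and $\Del_k(A)$ is the only such hypertriangulation with the local angle property.
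\end{enumerate}
\end{theorem}

Edelsbrunner, Garber, and Saghafian~\cite{EGS} conjectured that the second part persists at all levels. Their first conjecture is that any two hypertriangulations that are maximal by refinement have the same number of triangles. Their second is that such a hypertriangulation equals $\Del_k(A)$ if it has the local angle property.

Our starting point is Galashin's description~\cite{Gal} of triangulated plabic tilings as horizontal sections of three-dimensional zonotopal tilings. Each tile meets one level in a white triangle and the next level in a black triangle of the same shape, and this lets him count level by level. Outside convex position, a hypertriangulation need not be such a section, and its white triangles need not fit into the next level~\cite{OS,EGGHS}. We show that the correspondence survives in a weaker form: the white shapes of \emph{any} hypertriangulation cover the plane with the same multiplicities as those of a section. Together with a count of angles, this transfers the size of one section to all hypertriangulations.

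An index $p\notin F$ is \emph{hidden} in a triangle $(X,F)$ if $a_p$ lies in its shape and either the triangle is white and $p\notin X$, or it is black and $p\in X$. The \emph{defect} $\df(P)$ is the number of pairs consisting of a triangle of $P$ and an index hidden in it. Let $e_j$ be the number of ordered pairs of distinct points whose directed line has exactly $j$ points of $A$ strictly to its right. Put $E_j:=e_0+\dots+e_j$ and
\[N_k(A):=k(n-k)+1+\sum_{j=0}^{k-2}\bigl((j+1)n-E_j\bigr).\]
We can now state our main results.

\begin{theorem}\label{thm:purity}
Let $P$ be a level-$k$ hypertriangulation of $A$.
\begin{enumerate}
\item We have $|\Vt(P)|+\df(P)=N_k(A)$.
\item $P$ is maximal by refinement if and only if it is maximal by size, if and only if $\df(P)=0$. In this case it has $N_k(A)$ vertices and $2N_k(A)-2-e_{k-1}$ triangles.
\item Put $N_0(A)=N_n(A)=1$, and let $q(A)$ be the number of quadruples of points of $A$ that are not in convex position. Then
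\[\sum_{k=0}^nN_k(A)=\binom n0+\binom n1+\binom n2+\binom n3+q(A).\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:angles}
Suppose that no four points of $A$ are cocircular. A level-$k$ hypertriangulation equals $\Del_k(A)$ if and only if it has the local angle property and no index is hidden in any of its white triangles. In particular, a hypertriangulation that is maximal by refinement and has the local angle property equals $\Del_k(A)$.
\end{theorem}

For example, let $n=4$ and let $a_4$ lie inside the triangle $a_1a_2a_3$. Then $(e_0,e_1,e_2)=(3,6,3)$ and $(N_0,\dots,N_4)=(1,4,6,4,1)$. The triangulation $\Del_3(A)$ consists of the single black triangle $(\{4\},\{1,2,3\})$, in which $4$ is hidden. Thus for $k\geq3$, the Delaunay triangulation need not be maximal by refinement. This is why the first statement of Theorem~\ref{thm:angles} refers only to white triangles.

\begin{remark}
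In convex position, $E_j=(j+1)n$ and $q(A)=0$, so Theorem~\ref{thm:purity} gives back the sizes found in~\cite{OPS,Gal}. At the other extreme, we have $E_j\geq3\binom{j+2}2$ for $j<(n-2)/2$ by~\cite{AF,LVWW}. Hence for $k\leq n/2$, every level-$k$ hypertriangulation has at most
\[k(n-k)+1+n\binom k2-3\binom{k+1}3\]
vertices. The three-armed point sets of~\cite{EHSS} attain this bound when $3$ divides $n$ and $k\leq n/3$. So a hypertriangulation can have on the order of $nk^2$ vertices, while $\Del_k(A)$ has $O(nk)$.
\end{remark}

\begin{remark}
Two other extensions of purity to non-convex position have been studied. Collections of sets that are separated in the sense of oriented matroids are not pure in general~\cite{GP}. Maximal families of $k$-element sets cut out by convex pseudo-circles all have as many members as $\Del_k(A)$ has vertices~\cite{CFSS}. Theorem~\ref{thm:purity} imposes no separation condition on the labels.
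\end{remark}

Section~\ref{sect:background} sets up notation in arbitrary dimension. In Section~\ref{sect:sections}, we view Delaunay triangulations as sections of one zonotopal tiling and count their vertices and hidden indices. Theorem~\ref{thm:purity} is proved in Section~\ref{sect:purity}. In Section~\ref{sect:delaunay}, we prove Theorem~\ref{thm:angles} together with its analog in every dimension. Section~\ref{sect:higher} extends purity to neighborly polytopes of even dimension.

\section{Background}\label{sect:background}

We write $Xf$ for $X\cup\{f\}$ when $f\notin X$, and $F-f$ for $F\setminus\{f\}$. In this section, $d\geq2$ and $A$ consists of $n\geq d+1$ points in $\R^d$, any $d+1$ of which are affinely independent. The points $a_S$ and the polytope $Q_k$ are defined as before.

\subsection{Hypersimplicial subdivisions}
For disjoint sets $X,F\subset[n]$ with $1\leq k-|X|\leq|F|-1$, we denote by $(X,F)$ the polytope
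\[\Bigl\{a_X+\sum_{f\in F}x_fa_f \;:\; 0\leq x_f\leq1,\ \sum_{f\in F}x_f=k-|X|\Bigr\}.\]
We call it a \emph{cell} if $|F|=d+1$ and a \emph{wall} if $|F|=d$. The number $k-|X|$ is its \emph{generation}, and $\conv\{a_f:f\in F\}$ is its \emph{shape}. Its vertices are labeled by the $k$-element sets $S$ with $X\subset S\subset X\cup F$. These labels determine $X$ and $F$.

\begin{definition}
A \emph{level-$k$ subdivision} is a polytopal subdivision of $Q_k$ into cells in which each vertex has a single label.
\end{definition}

These are the fine hypersimplicial subdivisions of~\cite{OS}. For $d=2$ they are the hypertriangulations: white triangles have generation $1$ and black triangles have generation $2$.

Let $(Y,G)$ be a wall that is a facet of a cell $\tau$, and let $\nu$ be the outer unit normal of $\tau$ along it. For $p\notin G$, the number $\<\nu,a_p-a_g\>$ is nonzero and is the same for all $g\in G$. We say that $p$ is \emph{ahead} if this number is positive, and \emph{behind} if it is negative.

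\begin{lemma}\label{lemma:walls}
\leavevmode
\begin{enumerate}
\item Let $(X,F)$ be a cell of generation $i$. If $i<d$, it has a facet $(X,F-f)$ for each $f\in F$, and $f$ is behind. If $i>1$, it has a facet $(Xf,F-f)$ for each $f\in F$, and $f$ is ahead. It has no other facets.
\item The boundary walls of any level-$k$ subdivision are exactly the facets of $Q_k$, with labels that depend only on $A$ and $k$. For a boundary wall $(Y,G)$, the set $Y$ consists of all indices that are ahead.
\end{enumerate}
\end{lemma}

\begin{proof}
The cell is affinely isomorphic to a hypersimplex. Its facets are given by $x_f=0$ if $i<d$, and by $x_f=1$ if $i>1$. For a normal $\nu$ of such a facet and $g\in F-f$, the function $\<\nu,\cdot\>$ on the cell equals $x_f\<\nu,a_f-a_g\>$ plus a constant. This proves (1).

Now let $\nu$ be the outer normal of a facet of $Q_k$. Let $G$ be the set of indices $p$ for which $\<\nu,a_p\>$ equals the $k$-th largest of these $n$ values, and let $Y$ be the set of indices with a larger value. A $k$-element set $S$ maximizes $\<\nu,a_S\>$ exactly when $Y\subset S\subset Y\cup G$. General position gives $|G|\leq d$. Since the face has dimension $d-1$, it is the wall $(Y,G)$. Any wall $(Y',G')$ contained in it has all its labels between $Y$ and $Y\cup G$, which forces $G'=G$ and $Y'=Y$.
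\end{proof}

For $d=2$, it follows that $Q_k$ has $e_{k-1}$ sides and that none of them is subdivided. By Euler's formula, the number $T(P)$ of triangles of a hypertriangulation $P$ is
\begin{equation}\label{eq:euler}
T(P)=2|\Vt(P)|-2-e_{k-1}.
\end{equation}

\subsection{The local Delaunay condition}
Suppose that no $d+2$ points of $A$ lie on a sphere. For a cell $\tau$, let $c(\tau)$ and $r(\tau)$ be the center and radius of the sphere circumscribed about its shape. Put
\[\pow_\tau(p):=|a_p-c(\tau)|^2-r(\tau)^2.\]

\begin{definition}
A subdivision is \emph{locally Delaunay} if $\<c(\tau')-c(\tau),\nu\>>0$ whenever two cells $\tau,\tau'$ share a wall, where $\nu$ is the outer normal of $\tau$ along that wall.
\end{definition}

If the common wall is $(Y,G)$, then both spheres pass through $a_g$ for every $g\in G$. Hence $c(\tau')-c(\tau)$ is parallel to $\nu$, and
\begin{equation}\label{eq:power}
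\pow_{\tau'}(p)-\pow_\tau(p)=-2\<c(\tau')-c(\tau),\,a_p-a_g\>.
\end{equation}
So the condition says that passing from $\tau$ to $\tau'$ decreases the power of every index ahead and increases the power of every index behind.

\begin{lemma}\label{lemma:angles}
For $d=2$, a hypertriangulation is locally Delaunay if and only if it has the local angle property.
\end{lemma}

\begin{proof}
Let $\tau,\tau'$ share an edge $(Y,G)$ of length $L$, and let $\theta,\theta'$ be the opposite angles. Put $\epsilon=\cot\theta$ if $\tau$ is white and $\epsilon=-\cot\theta$ if $\tau$ is black, and define $\epsilon'$ in the same way. Let $z$ be the midpoint of the shape of $(Y,G)$. The center $c(\tau)$ lies at signed distance $\frac L2\cot\theta$ from $z$, measured towards the side containing the third vertex of the shape of $\tau$. By Lemma~\ref{lemma:walls}(1),
\[c(\tau)=z-\tfrac L2\epsilon\nu,\qquad c(\tau')=z+\tfrac L2\epsilon'\nu.\]
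The condition is therefore $\epsilon+\epsilon'>0$. For the three combinations of colors, this is the local angle property.
\end{proof}

\section{Delaunay triangulations as sections of a zonotopal tiling}\label{sect:sections}

Lift each point $a_p$ to height $h_p=|a_p|^2$. If some $d+2$ points lie on a sphere, perturb the heights slightly so that no $d+2$ lifted points lie on a hyperplane. For $|F|=d+1$, let $X_F$ be the set of indices whose lifted points lie strictly below the hyperplane through the lifted points of $F$. Without a perturbation, $X_F=\{p:\pow_\tau(p)<0\}$, where $\tau$ is any cell with the shape of $F$. In either case, strict convexity of $|\cdot|^2$ gives
\begin{equation}\label{eq:inside}
\text{if $p\notin F$ and $a_p\in\conv\{a_f:f\in F\}$, then $p\in X_F$.}
\end{equation}

Put $v_p=(a_p,1)\in\R^{d+1}$. The parallelotopes
\[\sum_{p\in X_F}v_p+\sum_{f\in F}[0,v_f]\]
form a regular fine zonotopal tiling of $\sum_p[0,v_p]$; see~\cite{GPW,EO}. Its section at height $k$ is the \emph{order-$k$ Delaunay mosaic}
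\[\Del_k(A):=\{(X_F,F)\;:\;1\leq k-|X_F|\leq d\}.\]

\begin{lemma}
$\Del_k(A)$ is a level-$k$ subdivision.
\end{lemma}

\begin{proof}
Lift each $a_S$ with $|S|=k$ to height $\sum_{p\in S}h_p$, and consider the lower faces of the convex hull. The lower face with slope $z\in\R^d$ is spanned by the sets $S$ that pick $k$ smallest values of $h_p-\<z,a_p\>$. At most $d+1$ of these values can be equal. So the face has dimension $d$ exactly when the values on some set $F$ of size $d+1$ are equal and between $1$ and $d$ of them are picked. It then projects to $(X_F,F)$. For generic $z$ the set $S$ is unique, so each vertex has a single label.
\end{proof}

For the rest of this section, $d=2$. The tile with index set $F$ gives a white triangle on level $|X_F|+1$ and a black triangle on level $|X_F|+2$, so we may count on all levels at once. Let $t_j$ be the number of triples $F$ with $|X_F|=j$. Let $s_j$ be the number of pairs $(F,p)$ such that $|X_F|=j$, $p\notin F$, and $a_p$ lies in the shape of $F$. We put $t_{-1}=s_{-1}=E_{-1}=0$.

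The first formula below is equivalent to a theorem of Lee~\cite{Lee}. We derive both by the sampling method of Clarkson and Shor~\cite{CS}.

\begin{lemma}\label{lemma:counts}
For $-1\leq j\leq n-1$, we have
\[t_j=2(j+1)n-(j+1)(j+2)-E_j,\qquad s_j=\sum_{l=0}^{j-1}\bigl((l+1)n-E_l\bigr).\]
\end{lemma}

\begin{proof}
Form $R\subset[n]$ by omitting each index independently with probability $u\in(0,1)$. The heights $h_p$ induce a triangulation of the points in $R$. By~\eqref{eq:inside}, it uses all of these points. It contains $F$ with probability $(1-u)^3u^{|X_F|}$.

Call an ordered pair in $R$ a \emph{hull edge} if no point of $R$ lies to its right. With $e(u):=\sum_le_lu^l$, the expected number of hull edges is $(1-u)^2e(u)$. For nonempty $R$, the numbers of triangles and of hull edges add up to $2|R|-2$. Taking expectations gives
\[(1-u)^3\sum_jt_ju^j+(1-u)^2e(u)=2n(1-u)-2+2u^n.\]
Dividing by $(1-u)^3$ and comparing coefficients yields the first formula.

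Let $\rho_p$ be the probability that $a_p$ lies in the convex hull of the points in $R\setminus\{p\}$. The number of vertices of the convex hull of $R$ equals the number of hull edges, except when $|R|=1$. Hence
\[(1-u)\sum_p(1-\rho_p)=(1-u)^2e(u)+n(1-u)u^{n-1}.\]
Every omitted point inside the convex hull of $R$ lies in exactly one triangle. Therefore
\[(1-u)^3\sum_js_ju^j=u\sum_p\rho_p=nu-u(1-u)e(u)-nu^n.\]
Dividing by $(1-u)^3$ again yields the second formula.
\end{proof}

\begin{corollary}\label{cor:section}
We have $|\Vt(\Del_k(A))|+\df(\Del_k(A))=N_k(A)$.
\end{corollary}

\begin{proof}
The triangulation has $t_{k-1}+t_{k-2}$ triangles. By~\eqref{eq:euler} and Lemma~\ref{lemma:counts}, it has
\[k(n-k)+1+\bigl((k-1)n-E_{k-2}\bigr)\]
vertices. By~\eqref{eq:inside}, no index is hidden in a white triangle, and every point strictly inside the shape of a black triangle is hidden in it. So the defect is $s_{k-2}$. Adding the two numbers gives $N_k(A)$.
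\end{proof}

\section{Proof of Theorem~\ref{thm:purity}}\label{sect:purity}

Throughout this section $d=2$, and $A$ and $k$ are fixed. A function of a level-$k$ hypertriangulation $P$ is called \emph{invariant} if it does not depend on $P$. In view of Corollary~\ref{cor:section}, our task is to show that $|\Vt(P)|+\df(P)$ is invariant.

All our invariants come from one source. Let $\psi$ be a real function on pairs of $k$-element sets of the form $(Ye,Ye')$, with $\psi(S,S')=-\psi(S',S)$. Let $\oint_\tau\psi$ be its sum over the three sides of a triangle $\tau$, traversed counterclockwise. Each interior edge of $P$ is traversed once in each direction, and the boundary edges do not depend on $P$ by Lemma~\ref{lemma:walls}(2). Hence
\begin{equation}\label{eq:stokes}
\sum_{\tau\in P}\oint_\tau\psi\quad\text{is invariant.}
\end{equation}

We will need the directed sides explicitly. List $F=\{f_1,f_2,f_3\}$ so that $a_{f_1},a_{f_2},a_{f_3}$ are in counterclockwise order, with indices taken modulo $3$. A white triangle is a translate of its shape. A black triangle is a translate of its shape rotated by $\pi$, so its vertices $(X\cup F)-f_i$ are also in counterclockwise order. Thus the counterclockwise sides of $(X,F)$ are
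\begin{equation}\label{eq:sides}
\begin{aligned}
Xf_i&\to Xf_{i+1}&&\text{if it is white},\\
Y_if_{i+1}&\to Y_if_i,\quad Y_i:=Xf_{i+2},&&\text{if it is black}.
\end{aligned}
\end{equation}
For an antisymmetric function $\varphi:[n]\times[n]\to\R$, put
\[\delta\varphi(F):=\varphi(f_1,f_2)+\varphi(f_2,f_3)+\varphi(f_3,f_1).\]
Let $W_\varphi(P)$ and $B_\varphi(P)$ be the sums of $\delta\varphi(F)$ over the white and over the black triangles $(X,F)$ of $P$, respectively.

\begin{lemma}\label{lemma:invariant}
For every antisymmetric $\varphi$, both $W_\varphi$ and $B_\varphi$ are invariant.
\end{lemma}

\begin{proof}
First take $\psi(Ye,Ye'):=\varphi(e,e')$. By~\eqref{eq:sides}, $\oint_\tau\psi$ equals $\delta\varphi(F)$ for a white triangle and $-\delta\varphi(F)$ for a black one. So $W_\varphi-B_\varphi$ is invariant.

Next, extend $\varphi$ to an alternating bilinear form $\omega$ on $\R^n$, and take $\psi(S,S'):=\omega(\mathbf 1_S,\mathbf 1_{S'})$, where $\mathbf 1_S$ is the indicator vector of $S$. If $x,y,z$ are the indicator vectors of the labels of $\tau$ in counterclockwise order, then
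\[\oint_\tau\psi=\omega(x,y)+\omega(y,z)+\omega(z,x)=\omega(y-x,z-x).\]
For a white triangle we have $y-x=\mathbf 1_{f_2}-\mathbf 1_{f_1}$ and $z-x=\mathbf 1_{f_3}-\mathbf 1_{f_1}$. For a black triangle both vectors change sign. In either case $\oint_\tau\psi=\delta\varphi(F)$. So $W_\varphi+B_\varphi$ is invariant as well.
\end{proof}

\begin{remark}
Let $y$ be a point on no line spanned by $A$, and let $\varphi(e,e')$ be the signed angle under which the segment from $a_e$ to $a_{e'}$ is seen from $y$. Then $W_\varphi/2\pi$ counts the white shapes containing $y$, and $B_\varphi/2\pi$ counts the black ones. Now compare with $\Del_k(A)$ and $\Del_{k+1}(A)$, for $k\leq n-2$. We find that the white shapes of any level-$k$ hypertriangulation cover $y$ exactly as often as the black shapes of any level-$(k+1)$ hypertriangulation. This is what remains, outside convex position, of the compatibility of consecutive levels in~\cite{Gal}. For sections of zonotopal tilings, the resulting invariance of total areas appears in~\cite{GPW}. For Delaunay mosaics, the multiplicities are studied in~\cite{EGS2}.
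\end{remark}

For $p\in[n]$, let $\Theta_p(P)$ be the sum, over all triangles $(X,F)$ of $P$ with $p\in F$, of the angle of the shape at $a_p$. Let $\df_p(P)$ be the number of triangles in which $p$ is hidden.

\begin{proposition}\label{prop:local}
For every $p\in[n]$, the quantity $\Theta_p+2\pi\df_p$ is invariant.
\end{proposition}

\begin{proof}
For $e,e'\neq p$, let $\varphi(e,e')\in(-\pi,\pi)$ be the signed angle from $a_e-a_p$ to $a_{e'}-a_p$. Put $\varphi(p,e)=\varphi(e,p)=0$ for all $e$. Then $\varphi$ is antisymmetric, and
\[\delta\varphi(F)=\begin{cases}
\text{the angle of the shape at $a_p$},&\text{if $p\in F$},\\
2\pi,&\text{if $p\notin F$ and $a_p$ lies in the shape},\\
0,&\text{otherwise}.
\end{cases}\]

Write $\Theta_p=\Theta^w+\Theta^b$ according to the colors of the triangles. Consider the white triangles $(X,F)$ with $p\notin F$ whose shape contains $a_p$. Let $w^+$ be the number of those with $p\in X$, and let $w^-$ be the number of those with $p\notin X$. Define $b^+$ and $b^-$ in the same way for black triangles. Then $\df_p=w^-+b^+$. By Lemma~\ref{lemma:invariant}, the quantity
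\begin{equation}\label{eq:first}
W_\varphi=\Theta^w+2\pi w^++2\pi w^-
\end{equation}
is invariant.

We now apply~\eqref{eq:stokes} once more, keeping only the edges whose two labels both contain $p$:
\[\psi(Ye,Ye'):=\begin{cases}\varphi(e,e'),&\text{if $p\in Y$},\\0,&\text{if $p\notin Y$}.\end{cases}\]
We compute $\oint_\tau\psi$ for $\tau=(X,F)$ from~\eqref{eq:sides}.
\begin{itemize}
\item If $\tau$ is white, we get $\delta\varphi(F)$ when $p\in X$, and $0$ otherwise.
\item If $\tau$ is black and $p\in X$, we get $-\delta\varphi(F)$.
\item If $\tau$ is black and $p\in F$, say $p=f_3$, then only the side with $Y_1=Xp$ contributes. We get $\varphi(f_2,f_1)$, which is minus the angle of the shape at $a_p$.
\item If $\tau$ is black and $p\notin X\cup F$, we get $0$.
\end{itemize}
Summing over all triangles, we see that
\begin{equation}\label{eq:second}
2\pi w^+-2\pi b^+-\Theta^b
\end{equation}
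is invariant. Subtracting~\eqref{eq:second} from~\eqref{eq:first} leaves
\[\Theta^w+\Theta^b+2\pi(w^-+b^+)=\Theta_p+2\pi\df_p.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:purity}]
The angles of each shape add up to $\pi$, so $\sum_p\Theta_p(P)=\pi T(P)$. Summing Proposition~\ref{prop:local} over $p$ shows that $T(P)+2\df(P)$ is invariant. By~\eqref{eq:euler}, so is $|\Vt(P)|+\df(P)$. Corollary~\ref{cor:section} gives its value, which proves (1).

Suppose that $\df(P)=0$. By (1) and~\eqref{eq:euler}, $P$ is maximal by size, and hence also by refinement.

Conversely, suppose that $p$ is hidden in a triangle $(X,F)$ of $P$. If the triangle is white, then $a_{Xp}$ lies in its interior. Joining this point to the three corners cuts the triangle into the white triangles $(X,(F-f)p)$ with $f\in F$. If the triangle is black, then $a_{(X\cup F)-p}$ lies in its interior. Joining this point to the corners cuts the triangle into the black triangles $((X-p)f,(F-f)p)$ with $f\in F$. In both cases we obtain a hypertriangulation that subdivides $P$ and has two more triangles. So $P$ is maximal in neither sense. Together with~\eqref{eq:euler}, this proves (2).

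Finally, Lemma~\ref{lemma:counts} gives $N_k(A)=k(n-k)+1+s_{k-1}$ for $1\leq k\leq n-1$. The numbers $k(n-k)+1$ for $0\leq k\leq n$ add up to $\binom n0+\binom n1+\binom n2+\binom n3$. Since $|X_F|\leq n-3$ for every $F$, the numbers $s_{k-1}$ add up to the number of pairs consisting of a triangle spanned by $A$ and a point of $A$ strictly inside it. This number is $q(A)$, which proves (3).
\end{proof}

\section{Proof of Theorem~\ref{thm:angles}}\label{sect:delaunay}

By Lemma~\ref{lemma:angles}, the first statement of Theorem~\ref{thm:angles} is the case $d=2$ of the following result. The second statement then follows from Theorem~\ref{thm:purity}(2).

\begin{theorem}\label{thm:delaunay}
Let $d\geq2$, and let $A\subset\R^d$ have no $d+1$ points on a hyperplane and no $d+2$ points on a sphere. A level-$k$ subdivision $P$ equals $\Del_k(A)$ if and only if both of the following hold:
\begin{enumerate}
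\item[(a)] $P$ is locally Delaunay;
\item[(b)] for every cell $(X,F)\in P$ of generation $1$, the shape contains no point $a_p$ with $p\notin X\cup F$.
\end{enumerate}
\end{theorem}

For $k=1$, this is Delaunay's lemma. Its usual proof follows the power of a point along a sequence of adjacent simplices; see~\cite{Del,Ed}. We use the same quantity. For $k>1$, a point can be on the wrong side of a sphere in two ways, and the wall to be crossed depends on the generation of the cell.

\begin{proof}
We will use the following consequence of Lemma~\ref{lemma:walls}(1): if $(Y,G)$ is a facet of a cell $(X',F')$, then
\begin{equation}\label{eq:sandwich}
X'\subset Y\subset X'\cup F'.
\end{equation}

Let $P=\Del_k(A)$. Condition (b) follows from~\eqref{eq:inside}. To check (a), let $\tau=(X,Gf)$ and $\tau'=(X',F')$ share the wall $(Y,G)$. The wall and the extra index $f$ determine $\tau$, so $f\notin F'$. If $f\notin Y$, then $f$ is behind for $\tau$. Also $f\notin X'$ by~\eqref{eq:sandwich}, so $\pow_{\tau'}(f)>0=\pow_\tau(f)$. If $f\in Y$, then $f$ is ahead and $f\in X'$, so $\pow_{\tau'}(f)<0=\pow_\tau(f)$. In both cases,~\eqref{eq:power} gives (a).

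Now let $P$ satisfy (a) and (b). For a cell $(X,F)$ and $p\notin F$, let $\lambda_f$ be the barycentric coordinates of $a_p$ with respect to the points $a_f$, $f\in F$. They are nonzero, and at least one is positive. At a facet with index set $F-f$, the indices $p$ and $f$ are on the same side exactly when $\lambda_f>0$.

\medskip\noindent\underline{Claim 1.} \emph{If $\tau=(X,F)\in P$ and $p\notin X\cup F$, then $\pow_\tau(p)>0$.}

\smallskip
Suppose not, and choose such a pair $(\tau,p)$ with $\pow_\tau(p)$ as small as possible. This value is negative. We find a facet $(Y,G)$ of $\tau$ at which $p$ is ahead. If the generation of $\tau$ is greater than $1$, choose $f$ with $\lambda_f>0$ and take $(Xf,F-f)$. If it equals $1$, then (b) gives an $f$ with $\lambda_f<0$, and we take $(X,F-f)$.

In both cases $p\notin Y$. By Lemma~\ref{lemma:walls}(2), this wall is not on the boundary. Let $\tau'=(X',F')$ be the cell on its other side. By (a), we have $\pow_{\tau'}(p)<\pow_\tau(p)<0$. In particular $p\notin F'$, and $p\notin X'$ by~\eqref{eq:sandwich}. This contradicts the choice of $(\tau,p)$.

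\medskip\noindent\underline{Claim 2.} \emph{If $\tau=(X,F)\in P$ and $p\in X$, then $\pow_\tau(p)<0$.}

\smallskip
Suppose not, and choose such a pair with $\pow_\tau(p)$ as large as possible. This value is positive. This time we find a facet $(Y,G)$ at which $p$ is behind. If the generation of $\tau$ is less than $d$, choose $f$ with $\lambda_f>0$ and take $(X,F-f)$. If it equals $d$, note that $a_p$ lies outside the sphere and hence outside the shape. So some $\lambda_f$ is negative, and we take $(Xf,F-f)$.

In both cases $p\in Y$, so the wall is again not on the boundary. The cell $\tau'=(X',F')$ on its other side satisfies $\pow_{\tau'}(p)>\pow_\tau(p)>0$ by (a). Hence $p\notin F'$, and $p\in X'$ by~\eqref{eq:sandwich}. This contradicts the choice of $(\tau,p)$.

\medskip
By the two claims, $X=X_F$ for every cell $(X,F)$ of $P$. Thus $P\subset\Del_k(A)$. Both are subdivisions of $Q_k$, so they are equal.
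\end{proof}

\section{Purity in higher dimensions}\label{sect:higher}

Theorem~\ref{thm:purity} has no direct analog for arbitrary points in higher dimensions. Already on level $1$, a triangular bipyramid can be cut into two tetrahedra or into three. However, purity for convex polygons extends to every even dimension. Recall that a $2m$-dimensional polytope is \emph{neighborly} if any $m$ of its vertices span a face. Cyclic polytopes are the standard examples.

\begin{theorem}\label{thm:neighborly}
Let $d=2m$, and let $A\subset\R^d$ be the vertex set of a neighborly polytope, with any $d+1$ points affinely independent. For each $k$ and $i$, all level-$k$ subdivisions have the same number of cells of generation $i$.
\end{theorem}

For triangulations of cyclic polytopes, which is the case $k=1$, see~\cite{OT}. Here again we do not assume that the subdivisions are sections of zonotopal tilings.

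Let $\varphi$ be an alternating real function on $d$-tuples of indices. Put
\[\delta\varphi(f_0,\dots,f_d):=\sum_{j=0}^d(-1)^j\varphi(f_0,\dots,\widehat{f_j},\dots,f_d).\]
We write $\delta\varphi(F)$ for this value when $F$ is listed so that its shape is positively oriented. Let $\Phi_i(P)$ be the sum of $\delta\varphi(F)$ over the cells $(X,F)\in P$ of generation $i$. The next lemma does not require $A$ to be neighborly.

\begin{lemma}\label{lemma:higher}
Each of $\Phi_1(P),\dots,\Phi_d(P)$ is independent of the level-$k$ subdivision $P$.
\end{lemma}

\begin{proof}
For a wall $(Y,G)$ with a normal $\nu$, let $\varphi(G,\nu)$ be the value of $\varphi$ on $G$, listed in the boundary orientation for which $\nu$ points outwards. Then $\varphi(G,-\nu)=-\varphi(G,\nu)$. Moreover,
\[\delta\varphi(F)=\sum_{f\in F}\varphi(F-f,\nu_f),\]
where $\nu_f$ is the normal for which $f$ is behind.

Fix $1\leq i\leq d-1$. Sum $\varphi(G,\nu)$ over all cells of $P$ and all their facets $(Y,G)$ of generation $i$, using outer normals. By Lemma~\ref{lemma:walls}(1), a cell of generation $i$ contributes $\delta\varphi(F)$, a cell of generation $i+1$ contributes $-\delta\varphi(F)$, and the other cells contribute nothing. Interior walls cancel. So by Lemma~\ref{lemma:walls}(2), $\Phi_i-\Phi_{i+1}$ is independent of $P$.

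Next, lift each cell affinely to $\R^n$ by sending a vertex with label $S$ to $\mathbf 1_S$. These lifts glue to a piecewise affine map on $Q_k$, and its restriction to the boundary does not depend on $P$. Let $\omega$ be the constant $d$-form on $\R^n$ whose values on tuples of coordinate vectors are given by $\varphi$. It is exact, so by Stokes' theorem the integral of its pullback over $Q_k$ does not depend on $P$.

We have
\[\omega(\mathbf 1_{f_1}-\mathbf 1_{f_0},\dots,\mathbf 1_{f_d}-\mathbf 1_{f_0})=\delta\varphi(f_0,\dots,f_d).\]
Hence a cell of generation $i$ contributes $\kappa_i\,\delta\varphi(F)$ to this integral, where $\kappa_i>0$ is the volume of
\[\{x\in[0,1]^d: i-1\leq x_1+\dots+x_d\leq i\}.\]
Thus $\sum_i\kappa_i\Phi_i$ is independent of $P$. This sum and the differences $\Phi_i-\Phi_{i+1}$ determine every $\Phi_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neighborly}]
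Let $\chi(f_0,\dots,f_d)\in\{-1,0,1\}$ be the orientation of the points $a_{f_0},\dots,a_{f_d}$. For distinct indices $g_0,\dots,g_{d+1}$, the numbers $(-1)^j\chi(g_0,\dots,\widehat{g_j},\dots,g_{d+1})$ are the signs of the coefficients in the affine dependence of the corresponding points. Since $A$ is neighborly, each sign occurs at least $m+1$ times, and hence exactly $m+1$ times. Therefore
\[\sum_{j=0}^{d+1}(-1)^j\chi(g_0,\dots,\widehat{g_j},\dots,g_{d+1})=0.\]
This identity also holds when an index is repeated, because $\chi$ is alternating. Setting $g_0=1$ shows that $\chi=\delta\varphi$ for the function $\varphi(g_1,\dots,g_d):=\chi(1,g_1,\dots,g_d)$. With this choice, $\delta\varphi(F)=1$ for every $F$. So $\Phi_i(P)$ is the number of cells of generation $i$, and Lemma~\ref{lemma:higher} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} B.~M. \'Abrego and S.~Fern\'andez-Merchant. A lower bound for the rectilinear crossing number. \emph{Graphs Combin.} 21 (2005), 293--300.

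\bibitem{CFSS} N.~Chevallier, A.~Fruchard, D.~Schmitt, and J.-C. Spehner. Separation by convex pseudo-circles. In \emph{Proc. 30th Symposium on Computational Geometry}, 2014.

\bibitem{CS} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4 (1989), 387--421.

\bibitem{Del} B.~Delaunay. Sur la sph\`ere vide. \emph{Izv. Akad. Nauk SSSR, Otdel. Mat. Estestv. Nauk} (1934), 793--800.

\bibitem{Ed} H.~Edelsbrunner. An acyclicity theorem for cell complexes in $d$ dimension. \emph{Combinatorica} 10 (1990), 251--260.

\bibitem{EGGHS} H.~Edelsbrunner, A.~Garber, M.~Ghafari, T.~Heiss, and M.~Saghafian. Flips in two-dimensional hypertriangulations. arXiv:2212.11380.

\bibitem{EGS} H.~Edelsbrunner, A.~Garber, and M.~Saghafian. Order-2 Delaunay triangulations optimize angles. \emph{Adv. Math.} 461 (2025).

\bibitem{EGS2} H.~Edelsbrunner, A.~Garber, and M.~Saghafian. On spheres with $k$ points inside. In \emph{Proc. 41st Symposium on Computational Geometry}, 2025.

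\bibitem{EHSS} H.~Edelsbrunner, N.~Hasan, R.~Seidel, and X.~J. Shen. Circles through two points that always enclose many points. \emph{Geom. Dedicata} 32 (1989), 1--12.

\bibitem{EO} H.~Edelsbrunner and G.~Osang. A simple algorithm for higher-order Delaunay mosaics and alpha shapes. \emph{Algorithmica} 85 (2023).

\bibitem{Gal} P.~Galashin. Plabic graphs and zonotopal tilings. \emph{Proc. Lond. Math. Soc.} 117 (2018), 661--681.

\bibitem{GP} P.~Galashin and A.~Postnikov. Purity and separation for oriented matroids. \emph{Mem. Amer. Math. Soc.} 289 (2023). arXiv:1708.01329.

\bibitem{GPW} P.~Galashin, A.~Postnikov, and L.~Williams. Higher secondary polytopes and regular plabic graphs. \emph{Adv. Math.} 407 (2022).

\bibitem{Lee} D.-T. Lee. On $k$-nearest neighbor Voronoi diagrams in the plane. \emph{IEEE Trans. Comput.} 31 (1982), 478--487.

\bibitem{LVWW} L.~Lov\'asz, K.~Vesztergombi, U.~Wagner, and E.~Welzl. Convex quadrilaterals and $k$-sets. In \emph{Towards a Theory of Geometric Graphs}, Contemp. Math. 342, 2004, 139--148.

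\bibitem{OPS} S.~Oh, A.~Postnikov, and D.~E. Speyer. Weak separation and plabic graphs. \emph{Proc. Lond. Math. Soc.} 110 (2015), 721--754.

\bibitem{OS} J.~A. Olarte and F.~Santos. Hypersimplicial subdivisions. \emph{Selecta Math.} 28 (2022).

\bibitem{OT} S.~Oppermann and H.~Thomas. Higher-dimensional cluster combinatorics and representation theory. \emph{J. Eur. Math. Soc.} 14 (2012), 1679--1737.

\bibitem{Pos} A.~Postnikov. Positive Grassmannian and polyhedral subdivisions. In \emph{Proc. International Congress of Mathematicians}, Rio de Janeiro, 2018.

\end{thebibliography}

\end{document}
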